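\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator*{\Res}{Res}

\title[A determinant proof of Mimachi's theorem]
{A determinant proof of Mimachi's integral formula for
eigenfunctions of Macdonald's operator of type $C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mimachi proved that certain restricted $q$-Jordan--Pochhammer integrals
are eigenfunctions of Macdonald's operator of type $C_n$. We give a short
proof. The equation satisfied by the integrand reduces to the case $t=q$.
In that case the integrand, multiplied by the Weyl denominator, is a
determinant on which the operator acts one row at a time. The only
identity in $n$ variables that we need is Vandermonde's.
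\end{abstract}
\maketitle

\section{Introduction}

For $y=(y_1,\ldots,y_n)$ and $a\in\{\pm1\}^n$, write
$y^a=(y_1^{a_1},\ldots,y_n^{a_n})$. Macdonald's $q$-difference operator
of type $C_n$ \cite{Mac1} is
$$
E=\sum_{a\in\{\pm1\}^n}A(y^a)\,T_{y_1}^{a_1/2}\cdots T_{y_n}^{a_n/2},
\qquad
A(y)=\prod_{1\le i\le j\le n}\frac{1-ty_iy_j}{1-y_iy_j},
$$
where $T_z^{s}$ replaces the variable $z$ by $q^sz$.

Mimachi \cite{Mi1} found eigenfunctions of $E$ given by one-dimensional
integrals, among them the Macdonald polynomials indexed by a single row.
The purpose of this note is to prove his theorem by applying $E$ to one
determinant.

Recall that, for a partition $\mu=(\mu_1,\ldots,\mu_n)$, the Macdonald
polynomial $P_\mu(y|q,t)$ is characterized by
$$
P_\mu=m_\mu+\sum_{\nu<\mu}a_{\mu\nu}m_\nu,\qquad
EP_\mu=c_\mu P_\mu,\qquad
c_\mu=\prod_{i=1}^nq^{-\mu_i/2}(1+q^{\mu_i}t^{n-i+1}).
$$
Here $m_\mu$ is the sum of the monomials in the orbit of $y^\mu$ under
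permutations and inversions of the variables. The relation $\nu\le\mu$
means that the partial sums of $\mu-\nu$ are non-negative and the last
one is even.

The proof in \cite{Mi1} first evaluates $E1$ from Macdonald's formula for
the Poincar\'e series of the Weyl groups of types $C_n$ and $A_{n-1}$.
It then uses this evaluation, in ranks $n$ and $n-1$, to verify a rational
identity with $2^n$ terms by comparing residues and values at infinity.
A second route \cite{Mi2} passes through the quantum
Knizhnik--Zamolodchikov equation. Lassalle \cite[Theorems 4, 4$'$, 5]{La}
obtained the polynomial case by reducing it to an equivalent rational
identity; see \cite{HNS} for generalizations. The proof below uses no
Poincar\'e series, no comparison of residues and no induction on $n$. It
computes the answer instead of verifying it, and each of the $n$ factors
of the eigenvalue comes from one column of the determinant.

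The ingredients are classical. Removing $q$ from a kernel identity and
then taking $q=t$ is Macdonald's device in type $A$
\cite[Chapter VI, \S3]{Mac2}; see also \cite[Theorem 2.1]{FN}. Writing
the coefficients of $E$ as ratios of Weyl denominators is standard
\cite{Mac1}, \cite[\S6]{DLM}; compare \cite[\S3]{Ra}. The determinant
\eqref{det} is a generating function form of Weyl's formula for the
characters of the symmetric powers of the standard representation of
$Sp(2n)$. What is offered here is their combination, which we have not
seen applied to this theorem. None of these works is needed to follow
the proof.

As in \cite{Mi1}, we take $0<q<1$ and $t=q^k$ with $k$ a positive integer.

\section{The integral and its cycles}

Put $(z;q)_m=\prod_{0\le l<m}(1-q^lz)$. For an integer $\lambda\ge0$, let
\begin{equation}\label{K}
\Phi=x^\lambda K(x;y)\frac{dx}{x},\qquad
K(x;y)=\prod_{j=1}^n
\frac{(ty_j/x;q)_\infty\,(ty_j^{-1}/x;q)_\infty}
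     {(y_j/x;q)_\infty\,(y_j^{-1}/x;q)_\infty}.
\end{equation}
Since $t=q^k$, the form $\Phi$ is rational. It is regular at $x=0$, and its
finite poles make up the $2n$ strings $\{y_i^{\pm1}q^l:0\le l<k\}$.

We take $y$ generic, in the sense that the $2n$ sets
$\Gamma_i^{(\pm)}=y_i^{\pm1}q^{\mathbb Z/2}$ are pairwise disjoint.
Following \cite{Mi1}, let $C_i^{(\pm)}$ wind once counterclockwise around
the string of $y_i^{\pm1}$ and around no other pole. A \emph{cycle} is a
linear combination of the $C_i^{(\pm)}$ with constant coefficients, that is,
a contour which does not split a string (see Remark 2). The integral of
$\Phi$ over a cycle is a rational function of $y$.

\begin{thm}[Mimachi]
Every cycle $\mathcal C$ gives a solution of
$$
E\int_{\mathcal C}\Phi=c_{(\lambda,0,\ldots,0)}\int_{\mathcal C}\Phi .
$$
\end{thm}

The sum of all the $C_i^{(\pm)}$ is homologous to a large circle $C$, and
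this cycle gives the polynomial solution.

\begin{thm}[Mimachi]
We have
$$
\frac1{2\pi\sqrt{-1}}\int_C\Phi
=\frac{(t;q)_\lambda}{(q;q)_\lambda}\,P_{(\lambda,0,\ldots,0)}(y|q,t).
$$
\end{thm}

\begin{cor}[Mimachi]
The polynomial $P_{(\lambda,0,\ldots,0)}(y|q,t)$ is
$(q;q)_\lambda/(t;q)_\lambda$ times
\begin{equation}\label{g}
\sum_{\substack{i_1,\ldots,i_{2n}\ge0\\ i_1+\cdots+i_{2n}=\lambda}}\;
\prod_{s=1}^{2n}\frac{(t;q)_{i_s}}{(q;q)_{i_s}}\;
\prod_{j=1}^n y_j^{\,i_j-i_{2n+1-j}} .
\end{equation}
\end{cor}

Both follow from Theorem 1. Indeed, $(2\pi\sqrt{-1})^{-1}\int_C\Phi$ is the
coefficient of $x^{-\lambda}$ in the expansion of $K$ at infinity. This
coefficient is \eqref{g}, by the $q$-binomial theorem
$$
\frac{(tz;q)_\infty}{(z;q)_\infty}
=\sum_{i\ge0}\frac{(t;q)_i}{(q;q)_i}z^i\qquad(|z|<1).
$$
It is invariant under permutations and inversions of the $y_j$. Each of its
monomials $y^\nu$ has $\sum|\nu_j|\le\lambda$ and
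$\sum\nu_j\equiv\lambda\pmod2$, so that $\nu\le(\lambda,0,\ldots,0)$.
The coefficient of $y_1^\lambda$ is $(t;q)_\lambda/(q;q)_\lambda$.
Together with Theorem 1, these facts give the characterizing properties of
$P_{(\lambda,0,\ldots,0)}$.

\section{Proof of Theorem 1}

Put $b=\prod_{j=1}^{n-1}(1+t^j)$. We shall show that
\begin{equation}\label{ker}
(EK)(x;y)=b\,\bigl\{K(q^{1/2}x;y)+t^nK(q^{-1/2}x;y)\bigr\}.
\end{equation}

\begin{lem}
Equation \eqref{ker} holds when $q=t$.
\end{lem}

\begin{proof}
Write $X=x+x^{-1}$, $Y_i=y_i+y_i^{-1}$, $D_z=T_z^{1/2}+T_z^{-1/2}$, and
$$
\Delta(y)=\prod_{i}(y_i-y_i^{-1})\prod_{i<j}(Y_j-Y_i)
=\prod_i\frac{1-y_i^2}{-y_i}\prod_{i<j}(y_j^{-1}-y_i^{-1})(1-y_iy_j).
$$
The second product formula shows that
$A(y)=t^{n(n+1)/4}\Delta(t^{1/2}y)/\Delta(y)$. Inverting a variable changes
only the sign of $\Delta$, so
$A(y^a)=t^{n(n+1)/4}\Delta(t^{a_1/2}y_1,\ldots,t^{a_n/2}y_n)/\Delta(y)$.
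As $q=t$, this says that
\begin{equation}\label{E}
Ef=t^{n(n+1)/4}\,\Delta^{-1}D_{y_1}\cdots D_{y_n}(\Delta f).
\end{equation}

Also because $q=t$, we have $K=x^n/\prod_i(X-Y_i)$. Hence
$G=x^{-n}\Delta K$ is the determinant
\begin{equation}\label{det}
G=\det\Bigl(y_i-y_i^{-1},\ y_i^2-y_i^{-2},\ \ldots,\
y_i^{n-1}-y_i^{1-n},\ \psi(x,y_i)\Bigr)_{1\le i\le n},
\end{equation}
whose $i$th row is displayed, and where
$$
\psi(x,y_i)=\frac{y_i-y_i^{-1}}{X-Y_i}
=\frac1{1-y_i/x}-\frac1{1-1/(xy_i)}.
$$
To see this, multiply the $i$th row by $(X-Y_i)/(y_i-y_i^{-1})$. The last
entry becomes $1$. For $j<n$, the $j$th entry becomes a polynomial in $Y_i$
with leading term $-Y_i^j$. Moving the last column to the front cancels
these $n-1$ signs, and leaves the Vandermonde determinant
$\prod_{i<j}(Y_j-Y_i)$, as required.

Now $D_{y_i}$ acts only on the $i$th row of \eqref{det}, where it gives
$$
D_{y_i}(y_i^j-y_i^{-j})=t^{-j/2}(1+t^j)(y_i^j-y_i^{-j}),\qquad
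D_{y_i}\psi(x,y_i)=D_x\psi(x,y_i).
$$
The second equality holds because $\psi(x,y_i)$ is a function of $y_i/x$
plus a function of $xy_i$. Since $x$ occurs only in the last column, we get
$$
D_{y_1}\cdots D_{y_n}G=t^{-n(n-1)/4}\,b\,D_xG .
$$
By \eqref{E}, this means $EK=t^{n/2}b\,x^nD_x(x^{-n}K)$, which is
\eqref{ker} for $q=t$.
\end{proof}

\begin{lem}
Equation \eqref{ker} holds for every $q$.
\end{lem}

\begin{proof}
Replace $x$ by $q^{-1/2}x$ in \eqref{ker}, and divide by $K(x;y)$. Using
$(z;q)_\infty=(1-z)(qz;q)_\infty$, we obtain the equivalent equation
\begin{equation}\label{rat}
\sum_{a\in\{\pm1\}^n}A(y^a)\prod_{i=1}^n\frac{1-y_i^{a_i}/x}{1-ty_i^{a_i}/x}
=b\,\Bigl\{1+t^n\prod_{i=1}^n
\frac{(1-y_i/x)(1-y_i^{-1}/x)}{(1-ty_i/x)(1-ty_i^{-1}/x)}\Bigr\}.
\end{equation}
It does not contain $q$. So, for the given $t$, we may take $q=t$ and apply
Lemma 1.
\end{proof}

We can now prove the theorem. For $\varphi(x)=x^\lambda K(x;y)$, equation
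\eqref{ker} reads
\begin{equation}\label{phi}
(E\varphi)(x)=b\,\bigl\{q^{-\lambda/2}\varphi(q^{1/2}x)
+t^nq^{\lambda/2}\varphi(q^{-1/2}x)\bigr\}.
\end{equation}
By linearity we may assume that $\mathcal C=C_i^{(\pm)}$. Put
$\Gamma=\Gamma_i^{(\pm)}$ and, for a rational function $f$, consider the
finite sum
$$
\langle f\rangle=2\pi\sqrt{-1}\sum_{\xi\in\Gamma}\Res_{x=\xi}f(x)\frac{dx}x,
\qquad\text{so that}\qquad
\int_{\mathcal C}\Phi=\langle\varphi\rangle .
$$
The shifts $y_j\mapsto q^{\pm1/2}y_j$ do not change $\Gamma$, so
$E\langle\varphi\rangle=\langle E\varphi\rangle$. The shifts
$x\mapsto q^{\pm1/2}x$ preserve both $\Gamma$ and $dx/x$, so
$\langle\varphi(q^{\pm1/2}x)\rangle=\langle\varphi\rangle$. Therefore
\eqref{phi} gives
$$
E\langle\varphi\rangle
=b\,(q^{-\lambda/2}+t^nq^{\lambda/2})\langle\varphi\rangle
=c_{(\lambda,0,\ldots,0)}\langle\varphi\rangle ,
$$
and Theorem 1 is proved.\qed

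\begin{rem}
Equation \eqref{rat} is Lemma 2 of \cite{Mi1}, and its limit as
$x\to\infty$ is Lemma 1 there. Thus the evaluation
$E1=\prod_{j=1}^n(1+t^j)$, from which that paper starts, is here a
by-product.
\end{rem}

\begin{rem}
The word ``cycle'' is not defined in \cite{Mi1}. The proof there requires
that integration commute with the shifts of $y$ and be invariant under the
shifts of $x$. Since \eqref{phi} is an identity between integrands, our
proof applies to every notion of cycle with these two properties. Moreover,
the derivation of \eqref{phi} does not use the integrality of $k$ or of
$\lambda$. A contour that splits a string cannot be allowed in general.
For $n=1$ and $k=2$, the residue $f$ of $\Phi$ at the single pole $x=y_1$
satisfies
$$
\frac{Ef}{f}=q^{-\lambda/2}+q^{\lambda/2}
\frac{(1-q^2y_1^2)(y_1^2-q)}{(1-y_1^2)(y_1^2-q^{-1})},
$$
which is not constant.
\end{rem}

\end{document}
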